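# Every Hecke eigenform occurs in the pentagonal number recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez, Ono, Saad and Singh proved recurrences for $p(n)$ involving a sum over Hecke eigenforms $f$, weighted by infinite sums $D_f$ of values of Dirichlet series. We prove that $D_f<0$ for every eigenform of every weight, and we determine $D_f$ up to an exponentially small relative error. Their partition formula for Ramanujan's tau-function therefore extends to all cusp forms of level one. We also generalize their theorem to weakly holomorphic forms of any negative real weight on any subgroup of finite index. This gives recurrences for $t$-colored partitions for all $t>0$, and for these we prove the sign theorem in large weight, uniformly in $t$.

## 1. Introduction

Write $\tau=x+iy$, $q=e^{2\pi i\tau}$, $D=\frac1{2\pi i}\partial_\tau$ and $\omega(j)=(3j^2+j)/2$. The Petersson product in weight $k$ is $\langle f,g\rangle=\int f\bar g\,y^{k-2}dx\,dy$. An *eigenform* is a normalized Hecke eigenform $f=\sum a_f(n)q^n$ in $S_k=S_k(\mathrm{SL}_2(\mathbb Z))$. Put
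$$\lambda_f(n)=a_f(n)n^{-(k-1)/2},\qquad N_k=\Gamma(k-1)(4\pi)^{1-k}.$$
Deligne's bound [De] states that $|\lambda_f(n)|\le d(n)$, the number of divisors of $n$.

For $F,G$ of weights $\kappa,\ell$, put $A=\kappa+\nu-1$ and $B=\ell+\nu-1$. Their Rankin–Cohen bracket, of weight $k=\kappa+\ell+2\nu$, is
$$[F,G]_\nu=\sum_{r=0}^\nu(-1)^r\binom A{\nu-r}\binom Br D^rF\,D^{\nu-r}G .$$

### 1.1 Known results

Let $k=2\nu$. The main theorem of [GOSS] is the recurrence
$$\sum_{j\in\mathbb Z}(-1)^jg_\nu(n,j)\,p(n-\omega(j))=-\frac{2k}{B_k}\binom{2\nu-2}{\nu}\sigma_{k-1}(n)+\operatorname{Tr}_k(n),\tag{1}$$
where the $g_\nu$ are explicit polynomials, $B_k$ is a Bernoulli number, and
$$\operatorname{Tr}_k(n)=\sum_f\frac{D_f}{\langle f,f\rangle}a_f(n).$$
The left side of (1) is the $n$th coefficient of $24^\nu[1/\eta,\eta]_\nu$. The weight $D_f=24^\nu\langle[1/\eta,\eta]_\nu,f\rangle$ is expressed in [GOSS] as a double sum of values of $\sum_n\left(\frac{12}n\right)a_f\big(\frac{n^2-1}{24}\big)n^{-s}$. Since $D_\Delta\neq0$ by computation, (1) gives a partition formula for Ramanujan's tau-function.

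Bhowmik, Tsai and Ye [BTY] proved the analogue for 3-colored partitions, where the generating function has weight $-3/2$. Raji and Saad [RS] treated partitions into parts $\equiv0,\pm g\pmod\delta$, in weight $-1/2$. Bringmann, Craig and Ono [BCO] and Wang [Wa] applied these brackets to congruences.

To my knowledge, it was not known outside individually computed weights whether a given eigenform actually occurs in any of these recurrences. I also know of no such family for a general number of colors.

### 1.2 New results

**Theorem 1.** *Let $k=2\nu$, $K=k-1$ and $c_\nu=\frac{1}{4^\nu\nu}\binom{2\nu-2}{\nu-1}$. For every eigenform $f\in S_k$,*
$$D_f=c_\nu(k-2)!\Big(\frac6\pi\Big)^{K}\sum_{n\ge5}\Big(\frac{12}n\Big)a_f\Big(\frac{n^2-1}{24}\Big)\left(\frac{K-n}{(n-1)^K}+\frac{K+n}{(n+1)^K}\right),\tag{2}$$
*and $D_f<0$. Moreover, if $\nu\ge18$ then*
$$D_f=-c_\nu(k-2)!\Big(\frac6\pi\Big)^{K}\left(\frac{K-5}{4^K}+\frac{K+5}{6^K}\right)(1+\varepsilon_f),\qquad|\varepsilon_f|<8\Big(\frac89\Big)^\nu<1.\tag{3}$$

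By (1), the rational numbers
$$\mathcal T(m,n)=\sum_{e\mid(m,n)}e^{k-1}\operatorname{Tr}_k(mn/e^2)$$
are finite expressions in partition numbers and divisor sums.

**Corollary 2.** *Let $r=\dim S_k\geq1$. The matrix $\mathcal T=(\mathcal T(m,n))_{1\le m,n\le r}$ is negative definite, and $\sum\operatorname{Tr}_k(n)q^n$ generates $S_k$ as a Hecke module. Every $\sum b_nq^n\in S_k$ satisfies*
$$b_n=(b_1,\dots,b_r)\,\mathcal T^{-1}\big(\mathcal T(1,n),\dots,\mathcal T(r,n)\big)^{\mathsf T}\qquad(n\ge1).$$

Next we generalize (1). Let $\Gamma\ni-I$ have finite index in $\mathrm{SL}_2(\mathbb Z)$. Forms on $\Gamma$ may have real weight and any unitary multiplier system $v$. For each cusp $\mathfrak a$, fix $\sigma_{\mathfrak a}\in\mathrm{SL}_2(\mathbb R)$ such that $\sigma_{\mathfrak a}^{-1}\Gamma_{\mathfrak a}\sigma_{\mathfrak a}$ is the group of $\pm$ integer translations. For a function $\phi$ with the appropriate behavior under $\tau\mapsto\tau+1$, put
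$$\mathcal P_{\mathfrak a}[\phi]=\sum_{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma}\overline{v(\gamma)}\,\tilde\phi|\gamma,\qquad\text{where }\tilde\phi|\sigma_{\mathfrak a}=\phi .$$
In weight $k>2$, the $P_{\mathfrak a,m}=\mathcal P_{\mathfrak a}[q^m]$ are the classical Poincaré series. The case $m=0$ gives Eisenstein series.

We have $[q^{-\alpha},q^\beta]_\nu=R(\alpha,\beta)q^{\beta-\alpha}$, where
$$R(\alpha,\beta)=\sum_{r=0}^\nu\binom A{\nu-r}\binom Br\alpha^r\beta^{\nu-r}.$$
For $\alpha>0$ define
$$Q(\alpha,\beta)=\begin{cases}R(\alpha,\beta),&\beta\le\alpha,\\[1mm] \displaystyle\sum_{j\ge0}\binom Aj\binom B{j+1-\kappa}\alpha^{j+1-\kappa}\beta^{A-j},&\beta>\alpha.\end{cases}$$
Binomial coefficients with non-integral lower entry are defined by Gamma functions.

**Theorem 3.** *Let $F$ be weakly holomorphic of weight $\kappa<0$ on $\Gamma$, and let $G$ be holomorphic of weight $\ell>0$. Write*
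$$F|\sigma_{\mathfrak a}=\sum_{\alpha>0}c_{\mathfrak a}(\alpha)q^{-\alpha}+O(1),\qquad G|\sigma_{\mathfrak a}=\sum_{\beta\ge0}b_{\mathfrak a}(\beta)q^\beta .$$
*Assume that $\sum_{\beta\le X}|b_{\mathfrak a}(\beta)|^2\ll X^\ell$ for $X\geq 1$. If $\nu\ge1$ and $k=\kappa+\ell+2\nu>2$, then*
$$[F,G]_\nu=\sum_{\mathfrak a}\sum_{\alpha>0}\sum_{\beta\ge0}c_{\mathfrak a}(\alpha)\,b_{\mathfrak a}(\beta)\,Q(\alpha,\beta)\,P_{\mathfrak a,\beta-\alpha}.$$
*The part with $\beta\le\alpha$ is a finite sum. The rest converges absolutely in the space of cusp forms.*

The assumption on $G$ holds for all cusp forms, by Hecke's mean square bound, and for unary theta series of weight $1/2$. So Theorem 3 covers the brackets of [GOSS], [BTY] and [RS].

Define $p_t(n)$ by $\sum p_t(n)q^n=\prod(1-q^n)^{-t}$, and put $a=t/24$. For a positive integer $t$, the number $p_t(n)$ counts $t$-colored partitions.

**Corollary 4.** *Let $t>0$ be real and $n\ge1$.*

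*(a) Take $\kappa=-t/2$, $\ell=1/2$, $\nu>(t+3)/4$ and $\beta_j=(6j+1)^2/24$. Then the pentagonal sum*
$$\sum_{j\in\mathbb Z}(-1)^jR\big(a-n+\omega(j),\beta_j\big)\,p_t(n-\omega(j))$$
*is the coefficient of $q^{n-a+1/24}$ in $\sum_{0\le i<a}\sum_{j\in\mathbb Z}(-1)^jp_t(i)\,Q(a-i,\beta_j)\,P_{\infty,\beta_j+i-a}$.*

*(b) Take $\ell=-\kappa=t/2$ and $\nu\ge2$, so that $k=2\nu$. Then*
$$\sum_{i+j=n}R(a-i,a+j)\,p_t(i)p_{-t}(j)=-\frac{2k}{B_k}\binom{2\nu-2}\nu a^\nu\sigma_{k-1}(n)+N_k\sum_f\frac{\Lambda_f(t)}{\langle f,f\rangle}a_f(n).\tag{4}$$
*Here $\Lambda_f(t)=\langle[\eta^{-t},\eta^t]_\nu,f\rangle/N_k$ is given by*
$$\Lambda_f(t)=\binom{\nu+\ell-1}{\nu-2}\sum_{\substack{0\le i<a,\ j\ge0\\ m=i+j\ge1}}p_t(i)p_{-t}(j)(a-i)^{1+\ell}(a+j)^{1-\ell}\,\frac{\lambda_f(m)}{m^{3/2}}\,J_\nu\Big(\frac{a-i}m\Big),\tag{5}$$
*where, with $(\cdot)_j$ the rising factorial,*
$$J_\nu(X)=\sum_{j=0}^{\nu-2}\binom{\nu-2}j\frac{(\nu+1)_j}{(2+\ell)_j}X^j .$$

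In both parts the coefficient of $p_t(n)$ is a polynomial in $n$ of exact degree $\nu$. So these identities are recurrences for all but at most $\nu$ values of $n$. The cases $t=1$ and $t=3$ of (4) are the recurrences of [GOSS] and [BTY], and $D_f=24^\nu N_k\Lambda_f(1)$.

**Theorem 5.** *(a) We have $\Lambda_f(3)<0$ for every eigenform of every weight.*

*(b) There are absolute constants $c,C,\nu_0>0$ with the following property. For all $\nu\ge\nu_0$ and $t>0$ there is $M_\nu(t)>0$ such that every eigenform $f\in S_{2\nu}$ satisfies*
$$\left|\frac{\Lambda_f(t)}{M_\nu(t)}+1\right|\le C\,t_*^{-3}e^{-c\nu\sqrt{t_*}},\qquad t_*=\min(t,1).$$
*Consequently, for absolute constants $C_1,\nu_1$, we have $\Lambda_f(t)<0$ for all $f$ whenever $\nu\ge\nu_1$ and $t\ge C_1(\log\nu/\nu)^2$.*

In particular, a single weight threshold works for all numbers of colors. I have not computed this threshold, and for $t\ne1,3$ I make no claim about the sign in small weights.

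### 1.3 Methods and credit

The proof of Theorem 3 follows the plan of [GOSS]: Maass–Poincaré series, unfolding, and the Pfaff–Saalschütz identity. Step 1 below is classical [Ni, BO], and we prove it in the generality needed. Williams [Wi] showed that brackets commute with Poincaré averaging in positive weight. Closed forms similar to (10) occur in Mertens's holomorphic projection formulas [Me].

The sign theorems rest on the positivity of the coefficients of $J_\nu$. Uniformity for large $t$ comes from the maximum principle in the variable $t$. The hypergeometric identities we use are in [AAR, §2.2].

## 2. Proof of Theorem 3

We use two standard facts.

* The bracket is covariant: $[F|\gamma,G|\gamma]_\nu=[F,G]_\nu|\gamma$ for smooth $F,G$ and $\gamma\in\mathrm{SL}_2(\mathbb R)$ [Co, Theorem 7.1].
* For $\varsigma>1$, the series $\sum_{\gamma\in\Gamma_{\mathfrak a}\backslash\Gamma}\operatorname{Im}(\sigma_{\mathfrak a}^{-1}\gamma\sigma_{\mathfrak b}\tau)^\varsigma$ converges locally uniformly. Omit the identity term if $\mathfrak a=\mathfrak b$. Then the sum is $O(y^{1-\varsigma})$ as $y\to\infty$ [Iw, Ch. 3].

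Put $s=1-\kappa>1$ and $u=4\pi y$. For $\alpha>0$ define
$$\delta_\alpha=\frac{q^{-\alpha}}{\Gamma(s)}\int_0^{\alpha u}\xi^{s-1}e^{-\xi}d\xi=\overline{q^\alpha}\,\sum_{j\ge0}\frac{(\alpha u)^{s+j}}{\Gamma(s+j+1)}.$$

**Step 1: $F=\sum_{\mathfrak a,\alpha}c_{\mathfrak a}(\alpha)\mathcal P_{\mathfrak a}[\delta_\alpha]$.**

For bounded $y$ we have $y^{\kappa/2}|\delta_\alpha|\ll y^{1-\kappa/2}$. So these series converge absolutely and locally uniformly. The function $\delta_\alpha$ satisfies the elliptic equation $\partial_\tau(y^\kappa\partial_{\bar\tau}U)=0$, which is preserved by the weight $\kappa$ slash action. Hence the series may be differentiated termwise any number of times.

Let $U$ be the difference of the two sides, and put $V=y^{\kappa/2}U$. Then $|V|$ is $\Gamma$-invariant. Since $\delta_\alpha-q^{-\alpha}\to0$ as $y\to\infty$, the second fact with $\varsigma=1-\kappa/2$ shows that $|V|\to0$ at every cusp.

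With $X=\partial_x-i\kappa/(2y)$, the equation for $U$ reads $X^2V+V_{yy}=-\frac{\kappa}{2y^2}V$. Therefore
$$\tfrac12(\partial_x^2+\partial_y^2)|V|^2=|XV|^2+|V_y|^2-\frac\kappa{2y^2}|V|^2\ge0 .$$
The maximum principle gives $V=0$.

**Step 2: unfolding.**

Write $m=\beta-\alpha$. Since $Du=-1$ and $\overline{q^\alpha}=q^{-\alpha}e^{-\alpha u}$, we have $[\delta_\alpha,q^\beta]_\nu=\varphi_\beta(u)q^m$, where
$$\varphi_\beta(u)=e^{-\alpha u}\sum_{r=0}^\nu\binom A{\nu-r}\binom Br\beta^{\nu-r}\sum_{j\ge0}\frac{\alpha^{s+j}u^{s+j-r}}{\Gamma(s+j-r+1)}.\tag{6}$$
The series and integral forms of $\delta_\alpha$ give, uniformly in $\beta$,
$$\begin{aligned}\varphi_\beta(u)&\ll u^{s-\nu}(1+\beta u)^\nu&&(u\le1),\\ \varphi_\beta(u)-R(\alpha,\beta)&\ll(1+\beta)^\nu u^se^{-\alpha u}&&(u\ge1).\end{aligned}\tag{7}$$

Let
$$H=[F,G]_\nu-\sum_{\mathfrak a}\sum_{\alpha>0}\sum_{\beta\le\alpha}c_{\mathfrak a}(\alpha)b_{\mathfrak a}(\beta)R(\alpha,\beta)P_{\mathfrak a,m}.$$
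By the second fact, $P_{\mathfrak a,m}|\sigma_{\mathfrak b}$ is $q^m+o(1)$ if $\mathfrak a=\mathfrak b$, and $o(1)$ otherwise. Since also $R(0,0)=0$, the form $H$ is cuspidal. Step 1 and covariance give $H=\sum c_{\mathfrak a}(\alpha)\mathcal P_{\mathfrak a}[\psi_{\mathfrak a,\alpha}]$, where
$$\psi_{\mathfrak a,\alpha}=\sum_{\beta\le\alpha}b_{\mathfrak a}(\beta)\big(\varphi_\beta(u)-R(\alpha,\beta)\big)q^m+\sum_{\beta>\alpha}b_{\mathfrak a}(\beta)\varphi_\beta(u)q^m .$$

Let $\|\psi\|_y$ denote the $L^2$ norm of $\psi=\psi_{\mathfrak a,\alpha}$ on $0\le x\le1$ at height $y$. By Parseval's identity, (7) and the hypothesis on $G$, this norm decays exponentially as $y\to\infty$. It is $O(y^{s-\nu-\ell/2}+1)$ as $y\to0$.

Let $f$ be a cusp form with the weight and multiplier of $H$, and write $f|\sigma_{\mathfrak a}=\sum_{m>0}f_{\mathfrak a}(m)q^m$. Then $f|\sigma_{\mathfrak a}\ll y^{-k/2}$, so near $y=0$
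$$\|\psi\|_y\,\big\|f|\sigma_{\mathfrak a}\big\|_y\,y^{k-2}\ll y^{-1-\kappa/2}+y^{k/2-2}.$$
This is integrable because $\kappa<0$ and $k>2$. By Cauchy–Schwarz we may unfold and integrate termwise, with absolute convergence:
$$\langle H,f\rangle=(4\pi)^{1-k}\sum_{\mathfrak a,\alpha}\sum_{\beta>\alpha}c_{\mathfrak a}(\alpha)b_{\mathfrak a}(\beta)\overline{f_{\mathfrak a}(m)}\int_0^\infty\varphi_\beta(u)e^{-mu}u^{k-2}du.\tag{8}$$

**Step 3: the integral.**

Since $\alpha<\beta$ and $s-\nu+k-1=B+1>0$, we may integrate (6) termwise. The integral in (8) becomes
$$\sum_{j\ge0}\alpha^{s+j}\beta^{-B-1-j}S(s+j),\qquad S(\xi)=\sum_{r=0}^\nu\binom A{\nu-r}\binom Br\frac{\Gamma(\xi-r+A+B+1)}{\Gamma(\xi-r+1)}.$$
For generic parameters, $S(\xi)$ is its $r=0$ term times the balanced series
$${}_3F_2(-\nu,-B,-\xi;\,A-\nu+1,-\xi-A-B;\,1).$$
The Pfaff–Saalschütz identity gives
$$S(\xi)=\Gamma(k-1)\binom{\xi+A}\nu\frac{\Gamma(\xi+A+B-\nu+1)}{\Gamma(\xi+1)\Gamma(A+B-\nu+1)},$$
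and this extends to our parameters by continuity. As $A=\nu-s$, the integral equals
$$\Gamma(k-1)\binom Bs\alpha^s\beta^{-B-1}\,{}_2F_1(\nu+1,B+1;s+1;\alpha/\beta).$$

On the other hand, by definition,
$$Q(\alpha,\beta)=\binom Bs\alpha^s\beta^A\,{}_2F_1(-A,s-B;s+1;\alpha/\beta).\tag{9}$$
Euler's transformation now shows that the integral is $\Gamma(k-1)m^{1-k}Q(\alpha,\beta)$.

Since $\langle P_{\mathfrak a,m},f\rangle=N_km^{1-k}\overline{f_{\mathfrak a}(m)}$, equation (8) becomes the absolutely convergent expansion
$$\langle H,f\rangle=\sum_{\mathfrak a,\alpha}\sum_{\beta>\alpha}c_{\mathfrak a}(\alpha)b_{\mathfrak a}(\beta)Q(\alpha,\beta)\langle P_{\mathfrak a,m},f\rangle .$$
This holds for every $f$ in a finite-dimensional space, so the theorem follows. ∎

## 3. Proof of Corollary 4, and two inequalities

Part (a) is Theorem 3 for $F=\eta^{-t}$ and $G=\eta=\sum_j(-1)^jq^{\beta_j}$.

For (b), take $F=\eta^{-t}$ and $G=\eta^t$, so that $\alpha=a-i$ and $\beta=a+j$. Only $i=j=0$ has $\beta\le\alpha$. It contributes $R(a,a)E_k=\binom{2\nu-2}\nu a^\nu E_k$.

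For $m=\beta-\alpha>0$, note that $s-B=2-\nu$. Pfaff's transformation turns (9) into
$$Q(\alpha,\beta)=\binom{\nu+\ell-1}{\nu-2}\alpha^{1+\ell}\beta^{1-\ell}m^{\nu-2}J_\nu(\alpha/m).\tag{9$'$}$$
Substituting $P_{\infty,m}=N_km^{1-k}\sum_fa_f(m)f/\langle f,f\rangle$ gives (4) and (5). ∎

**Lemma 6.** *(a) For fixed $\ell>0$ and $0\le X\le Y$, the ratio $J_\nu(X)/J_\nu(Y)$ is nonincreasing in $\nu\geq2$.*

*(b) Let $0<t\le240$, $\ell=t/2$, $\nu\ge6$ and $N=\lfloor\nu\sqrt{t_*}/110\rfloor$. Then $J_\nu(0.9a)\le3(0.9)^NJ_\nu(a)$.*

*Proof.* (a) Let $u_j$ and $u'_j$ be the coefficients of $J_\nu$ and $J_{\nu+1}$. The ratio
$$\frac{u_j}{u_j'}=\frac{(\nu-1-j)(\nu+1)}{(\nu-1)(\nu+1+j)}$$
decreases on $0\le j\le\nu-1$. Hence
$$J_\nu(X)J_{\nu+1}(Y)-J_\nu(Y)J_{\nu+1}(X)=\sum_{i<j}(u_iu_j'-u_ju_i')(X^iY^j-X^jY^i)\ge0 .$$

(b) Put $v_j=u_ja^j$. For $j<N$,
$$\frac{v_{j+1}}{v_j}=\frac{(\nu-2-j)(\nu+1+j)\,a}{(j+1)(j+2+\ell)}\ge\frac{\nu^2t_*/48}{122(j+1)^2}\ge2 .$$
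So the terms of $J_\nu(0.9a)$ with $j<N$ sum to at most $(0.9)^Nv_N\sum_{i\ge1}1.8^{-i}$. The remaining terms sum to at most $(0.9)^NJ_\nu(a)$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

In this section $\kappa=-1/2$ and $\ell=1/2$.

### 4.1 The closed form

In both $R$ and the series defining $Q$, the coefficient of $\alpha^r\beta^{\nu-r}$ is
$$\frac{\Gamma(\nu-\frac12)\Gamma(\nu+\frac12)}{\Gamma(r+1)\Gamma(r-\frac12)\Gamma(\nu-r+1)\Gamma(\nu-r+\frac12)}=2c_\nu(2r-1)\binom k{2r},$$
by the duplication formula. The index $2r$ is even in $R$, and odd and at least $3$ in $Q$. Take the even and odd parts in $M$ of
$$\sum_e(e-1)\binom keM^eN^{k-e}=(KM-N)(N+M)^K .$$
This gives
$$\begin{aligned}R(M^2,N^2)&=c_\nu\big[(KM-N)(N+M)^K-(KM+N)(N-M)^K\big],\\ Q(M^2,N^2)&=c_\nu\big[(KM-N)(N+M)^K+(KM+N)(N-M)^K\big].\end{aligned}\tag{10}$$
The first identity holds for all complex $M,N$, and the second for $0<M<N$.

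Apply Theorem 3 with $\eta=\sum_{n\ge1}\left(\frac{12}n\right)q^{n^2/24}$ and pair with $f$. Since $Q$ is homogeneous of degree $\nu$, we obtain (2). With $m_n=(n^2-1)/24$, we can write it as
$$D_f=c_\nu N_k24^{K/2}\sum_{n\ge5}\Big(\frac{12}n\Big)\lambda_f(m_n)\,w_K(n),\tag{11}$$
where
$$w_K(n)=(K-n)\Big(\frac{n+1}{n-1}\Big)^{K/2}+(K+n)\Big(\frac{n-1}{n+1}\Big)^{K/2}.$$

By (9′), $w_K(n)$ is a positive constant times $n(n^2-1)^{-3/2}J_\nu\big(1/(n^2-1)\big)$. So $w_K(n)>0$, and $n^2w_K(n)$ decreases in $n$. By Lemma 6(a), $w_K(n)/w_K(7)$ is nonincreasing in $K$ for each $n\ge7$.

### 4.2 Weights $k\ge36$

All sums here run over $n$ coprime to $6$. The term $n=5$ of the sum in (11) is $-w_K(5)$. We bound the other terms, first for $K=35$. Direct evaluation gives
$$w_{35}(7)>4301,\quad w_{35}(11)<586,\quad w_{35}(13)<330,\quad w_{35}(17)<149 .$$

Maximizing $(e+1)^3/p^e$ for each prime $p$ gives $d(m)^3\le8\cdot3\cdot\frac85\cdot\frac87\,m$. Hence $d(m_n)<1.23\,n^{2/3}$. By convexity, $n^{-4/3}\le\frac16\int_{n-3}^{n+3}\xi^{-4/3}d\xi$, so
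$$\sum_{n\ge17}n^{-4/3}\le\tfrac12\big(14^{-1/3}+16^{-1/3}\big)<0.41 .$$
Also $d(m_n)=2$ for $n=7,11,13$. By the two monotonicity statements, for all $K\ge35$,
$$\sum_{n\ge7}d(m_n)\frac{w_K(n)}{w_K(7)}\le2+\frac{2\cdot586+2\cdot330+17^2\cdot149\cdot1.23\cdot0.41}{4301}<7.5 .$$

We have $w_K(5)\ge(K-5)(3/2)^{K/2}$. Since $(K+7)(3/4)^K\le2$, we also have $w_K(7)\le(K-5)(4/3)^{K/2}$. Deligne's bound now gives
$$|\varepsilon_f|<7.5\,(8/9)^{\nu-1/2}<8\,(8/9)^\nu\le8\,(8/9)^{18}<0.97 .$$
This proves (3), and hence $D_f<0$, for $k\ge36$.

### 4.3 Weights $k\le34$

Put $\gamma_f=D_f/\langle f,f\rangle$. For $k=12,16,18,20,22,26$ we have $\dim S_k=1$. The six values of $\gamma_f$ are listed in [GOSS, Corollary 1.3], and all are negative.

The remaining weights are $k=24,28,30,32,34$, where $\dim S_k=2$. Let $e_n$ be the divisor term in (1). Since $g_\nu(n,j)=R\big((6j+1)^2-24n,(6j+1)^2\big)$, we have
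$$\begin{aligned}\operatorname{Tr}_k(1)&=R(-23,1)-R(1,25)-e_1,\\ \operatorname{Tr}_k(2)&=2R(-47,1)-R(-23,25)-R(1,49)-e_2 .\end{aligned}$$

For $n=1,2$ put $x_n=-\operatorname{Tr}_k(n)\big/\big(c_\nu(24n)^{K/2}\big)$. If $M^2=N^2-24n<0$, then (10) gives
$$|R(M^2,N^2)|\le2c_\nu(24n)^{K/2}\sqrt{K^2|M|^2+N^2}.$$
For $K\ge23$, the square root is below $4.81K$ when $M^2=-23$, and below $6.86K$ when $M^2=-47$.

Next, $\binom{2\nu-2}\nu=c_\nu(K-1)2^K$ and $2k<|B_k|$. So $e_n$ contributes at most $2(K-1)(n/6)^{K/2}<1$ in absolute value to $x_n$. Evaluating $R(1,25)$ and $R(1,49)$ by (10), we find
$$\big|x_1-(K-5)(3/2)^{K/2}\big|<10K,\qquad\big|x_2-(K-7)(4/3)^{K/2}\big|<38K .$$

The table compares these bounds with the known eigenvalues of $T_2$ [LMFDB].

| $k$ | $x_1>$ | $\lvert x_2\rvert<$ | $\lvert x_2/x_1\rvert<$ | $a_f(2)$ | $\min_f\lvert\lambda_f(2)\rvert>$ |
|---|---|---|---|---|---|
| 24 | 1670 | 1320 | 0.80 | $540\pm12\sqrt{144169}$ | 1.38 |
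| 28 | 4970 | 2000 | 0.41 | $-4140\pm108\sqrt{18209}$ | 0.90 |
| 30 | 8280 | 2530 | 0.31 | $4320\pm96\sqrt{51349}$ | 0.75 |
| 32 | 13600 | 3260 | 0.24 | $19980\pm12\sqrt{18295489}$ | 0.67 |
| 34 | 22100 | 4260 | 0.20 | $-60840\pm72\sqrt{2356201}$ | 0.53 |

In each row the two eigenvalues have opposite signs. So
$$\frac{x_2}{x_1}=\frac{\gamma_{f_1}\lambda_{f_1}(2)+\gamma_{f_2}\lambda_{f_2}(2)}{\gamma_{f_1}+\gamma_{f_2}}$$
lies strictly between $\lambda_{f_1}(2)$ and $\lambda_{f_2}(2)$. Therefore $\gamma_{f_1}$ and $\gamma_{f_2}$ are nonzero and have the sign of their sum $\operatorname{Tr}_k(1)$, which is negative. This completes the proof of Theorem 1. ∎

### 4.4 Proof of Corollary 2

The Hecke relations give $\mathcal T(m,n)=\sum_f\gamma_fa_f(m)a_f(n)$. The real matrix $V=(a_f(m))_{m\le r,\,f}$ is invertible, because a form in $S_k$ is determined by its first $r$ coefficients. By Theorem 1, $\mathcal T=V\operatorname{diag}(\gamma_f)V^{\mathsf T}$ is negative definite.

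The image of $\sum_n\operatorname{Tr}_k(n)q^n$ under $T_m$ is $\sum_n\mathcal T(m,n)q^n$. As $\mathcal T$ is invertible, these images for $m\le r$ form a basis of $S_k$. Expanding $\sum b_nq^n$ in this basis gives the stated formula. ∎

## 5. Proof of Theorem 5

Throughout this section $\ell=-\kappa=t/2$.

### 5.1 Three colors

By Jacobi's identity, $p_{-3}(m)=\left(\frac{-4}n\right)n$ if $m=(n^2-1)/8$ with $n>0$ odd, and $p_{-3}(m)=0$ otherwise. So (5) shows that $\Lambda_f(3)$ is a positive multiple of
$$-1+\sum_{m=3,6,10,\dots}\pm\frac{\lambda_f(m)}{m^{3/2}}\cdot\frac{J_\nu(1/(8m))}{J_\nu(1/8)},$$
where $m$ runs over triangular numbers.

We may assume $\nu\ge6$. For $\ell=3/2$,
$$J_6(X)=1+8X+\tfrac{64}3X^2+\tfrac{256}{11}X^3+\tfrac{1280}{143}X^4,$$
so $J_6(1/8)>2.38$ and $J_6(1/24)<1.373$. By Lemma 6(a), each ratio in the sum is less than $1.373/2.38$.

The reciprocals of the triangular numbers $m\ge6$ sum to $2/3$, and $d(m)\le2\sqrt m$. Hence
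$$\sum_{m=3,6,10,\dots} d(m)m^{-3/2}\le2\cdot3^{-3/2}+\tfrac43<1.72 .$$
Since $1.72\cdot1.373<2.38$, part (a) follows.

From now on, all implied constants are absolute.

### 5.2 The range $0<t\le240$

Let $-M_\nu(t)$ be the term $(i,j)=(0,1)$ of (5), so that
$$M_\nu(t)=\binom{\nu+\ell-1}{\nu-2}\,t\,a^{1+\ell}(a+1)^{1-\ell}J_\nu(a).$$
Since $a\le10$, every other term has
$$\frac{a-i}m\le\max(a/2,\,a-1)\le0.9a .$$
Moreover $i\le9$, $p_t(i)\ll1$ and $m\le a+j\le11m$. Thus
$$\left|\frac{\Lambda_f(t)}{M_\nu(t)}+1\right|\ll\frac1t\cdot\frac{J_\nu(0.9a)}{J_\nu(a)}\cdot\max_{0\le i\le9}\sum_{m\ge\max(1,i)}\frac{|p_{-t}(m-i)|\,d(m)}{m^{1/2+\ell}}.$$

The function $y^{1/4}|\eta|$ is bounded. Parseval's identity for $\eta^t$ at height $1/X$ therefore gives
$$\sum_{j\le X}p_{-t}(j)^2\ll X^\ell\qquad(X\ge1),$$
uniformly for $t\le240$. By partial summation,
$$\sum_m\frac{p_{-t}(m-i)^2}{m^{3\ell/2}}\ll\ell\int_1^\infty X^{-1-\ell/2}dX\ll1 .$$
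Also $\sum d(m)^2m^{-1-\ell/2}\le\zeta(1+\ell/2)^4\ll t_*^{-4}$.

By Cauchy–Schwarz, the maximum above is $O(t_*^{-2})$. Lemma 6(b) now gives the required estimate.

### 5.3 The range $t\ge240$

Write $H_t=[\eta^{-t},\eta^t]_\nu=\sum h_t(n)q^n$, so that $h_t(n)$ is the left side of (4). We show that $M_\nu(t)=-h_t(1)$ works.

**Degree in $t$.** The polynomial $R(\alpha,\beta)$ is the coefficient of $z^\nu$ in $(1+\beta z)^A(1+\alpha z)^B$, and $A+B=2\nu-2$. Hence
$$R(\alpha,\alpha+m)=\sum_{e=0}^\nu\binom Ae\binom{2\nu-2-e}{\nu-e}m^e\alpha^{\nu-e},\tag{12}$$
and so
$$H_t=\sum_{e=0}^\nu\binom Ae\binom{2\nu-2-e}{\nu-e}D^e\big(\eta^t(-D)^{\nu-e}\eta^{-t}\big).$$
As $D\eta^{-t}=-\frac t{24}E_2\eta^{-t}$, this is a polynomial in $t$ of degree at most $\nu$. It is a modular form of weight $k$ for $t>0$, hence for all complex $t$. In particular, $\Lambda_f(t)-h_t(1)$ is a polynomial of degree at most $\nu$.

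**Estimate on the circle $|t|=240$.** Here $|a|=10$. For $r\le\nu$, both $|\binom Ar|$ and $|\binom Br|$ are at most $\binom{\nu+119}r$. Also $|p_{\pm t}(i)|\le p_{240}(i)$. Vandermonde's identity gives
$$h_t(n)\ll(40+4n)^\nu p_{480}(n)\ll(40+4n)^\nu e^{n/10}.$$

Put $Y=(\nu/(6e))^\nu=\max_{\xi>0}\xi^\nu e^{-6\xi}$. We have $40+4n\le24n$ for $n\ge2$, and $|a_f(n)|\le2n^\nu$. Since $(2\pi-6)\sqrt3/2>1/10$, it follows that on the standard fundamental domain
$$y^\nu|H_t-h_t(0)-h_t(1)q|\ll24^\nu Y,\qquad y^\nu|f|\ll Y .$$
The domain has finite hyperbolic area. So the terms with $n\ge2$ contribute $O(24^\nu Y^2)$ to $\langle H_t,f\rangle$.

The terms $h_t(0)+h_t(1)q$ contribute $h_t(1)(N_k+O(1))$ from the region $y\ge1$, and $O(44^\nu Y)$ from the rest of the domain.

By Stirling's formula, $N_k\asymp\nu^{-3/2}(\nu/(2\pi e))^{2\nu}$. Thus $Y^2\ll1.1^\nu N_k$ and $44^\nu(1+Y)\ll N_k$. We conclude that $\Lambda_f(t)-h_t(1)\ll27^\nu$ on the circle.

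The function $t^{-\nu}(\Lambda_f(t)-h_t(1))$ is holomorphic for $|t|\ge240$, including at $\infty$. By the maximum principle,
$$\Lambda_f(t)-h_t(1)\ll(2.7a)^\nu\qquad(t\ge240).\tag{13}$$

**Lower bound for $-h_t(1)$.** Let $t\ge240$ be real and put $n=\nu-1$. Differentiating (12) with $A,B$ fixed gives $\frac d{d\alpha}R(\alpha,\alpha+1)=n\,I(\alpha)$. Here $I(\alpha)$ is the coefficient of $z^n$ in $(1+\beta z)^{n-\ell}(1+\alpha z)^{n+\ell}$, with $\beta=\alpha+1$. Therefore
$$-h_t(1)=t\big(R(a,a+1)-R(a-1,a)\big)=tn\int_{a-1}^aI(\alpha)\,d\alpha.\tag{14}$$

For $\alpha\in[a-1,a]$, put $\rho=\sqrt{\beta/\alpha}\in(1,1.06)$ and $b=\rho+\rho^{-1}\in(2,2.01)$. Let $\Omega=\{|w|\le1,\ \operatorname{Re}w\ge-\frac12\}$. Substituting $z=w/\sqrt{\alpha\beta}$ in Cauchy's formula gives
$$I(\alpha)=\frac{(\alpha\beta)^{n/2}}{2\pi i}\int_{\partial\Omega}(w+w^{-1}+b)^n\,\Psi(w)\frac{dw}w,\qquad\Psi(w)=\exp\Big(-\ell\int_{1/\rho}^\rho\frac{w\,d\xi}{1+\xi w}\Big).$$

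On $\Omega$ we have $|1+\xi w|\ge0.47$. Moreover
$$\ell(\rho-\rho^{-1})=\frac{12a}{\sqrt{\alpha\beta}}\le\frac{40}3 .$$
So $\Psi$ and $\Psi'$ are $O(1)$ on $\Omega$, and $\Psi(1)\gg1$. Hence there is an absolute $\theta_0\in(0,1)$ such that $\operatorname{Re}\Psi(e^{i\theta})$ is bounded below by a positive absolute constant for $|\theta|\le\theta_0$.

We estimate the real part of $\frac1{2\pi i}\int_{\partial\Omega}$ in three pieces.

* The arc $|\theta|\le\theta_0$ contributes $\gg\int_{-\theta_0}^{\theta_0}(b+2\cos\theta)^nd\theta\gg(b+2)^n/\sqrt n$.
* The arcs $\theta_0\le|\theta|\le2\pi/3$ contribute $O\big((b+2\cos\theta_0)^n\big)$.
* On the chord $\operatorname{Re}w=-\frac12$ we have $|w+w^{-1}+2|=|1+w|^2/|w|=|w|\le1$. So the chord contributes $O(1.01^n)$.

For $n$ larger than an absolute constant, it follows that
$$I(\alpha)\gg(4\alpha)^n/\sqrt n\ge(3.6a)^n/\sqrt n .$$
By (14), $-h_t(1)\gg(3.6a)^\nu$. Together with (13), this gives
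$$\Lambda_f(t)/M_\nu(t)=-1+O\big((3/4)^\nu\big),$$
which is the required estimate for $t\ge240$.

### 5.4 Conclusion

Suppose that $t\ge C_1(\log\nu/\nu)^2$ with $C_1\geq1$, and that $\nu$ is large. Then the error term in Theorem 5(b) is at most $C\nu^{6-c\sqrt{C_1}}$. This is less than $1$ once $C_1$ and $\nu$ are large enough, and then $\Lambda_f(t)<0$. ∎
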